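\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gotl}{\mathfrak{l}}

\begin{document}

\begin{center}
{\large\bf Quadratic reaction-diffusion systems\\ on domains with rough boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small{\sc Abstract}.
We prove that reaction-diffusion systems with control of mass and quadratic
reactions do not blow up, in any dimension, for mixed boundary conditions on
rough domains and a common measurable diffusion matrix.
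Each species may have its own diffusion constant, storage coefficient and
Dirichlet boundary part. Reactions of any polynomial order are allowed if
their intermediate sums are quadratic. The proof rests on a H\"older estimate
in the interpolation scale of the diffusion operator.
\end{quote}

\section{Introduction}

We consider $m$ species which react and diffuse in a bounded domain
$\Omega\subset\R^d$, $d\ge2$, according to
\begin{align}
\rho_i(x)\,u_i'-d_i\operatorname{div}(\mu(x)\nabla u_i)&=f_i(t,x,u)
 &&\text{in }(0,\infty)\times\Omega,\label{e-prob}\\
u_i&=g_i&&\text{on }(0,\infty)\times D_i,\nonumber\\
\nu\cdot\mu(x)\nabla u_i&=0&&\text{on }(0,\infty)\times(\partial\Omega\setminus D_i),\nonumber\\
u_i(0)&=u_{0,i}&&\text{in }\Omega.\nonumber
\end{align}
Here $d_i>0$, the sets $D_i\subset\partial\Omega$ are closed, the functions
$\rho_i$ are measurable and lie between two positive constants, and $\mu$ is
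real, bounded, measurable and elliptic. The reactions preserve positivity and
control the mass, that is, $\sum_i f_i\le K(1+\sum_i u_i)$.
We show that bounded nonnegative data give a global solution if the $f_i$ are
quadratic polynomials in $u$. For $g_i=0$ it suffices that they have polynomial
growth and that certain triangular sums of them are bounded above by a power
$2+\varepsilon$. If in addition $\sum_i f_i\le0$, then the solution is bounded
uniformly in time. The precise statements are Theorem~\ref{t-main} and
Corollary~\ref{c-main}.

Whether control of mass prevents blow-up is a central question for these
systems, see the survey \cite{Pie}. Quadratic growth is the order of bimolecular
reactions, and it is critical: Pierre and Schmitt \cite{PS} obtained blow-up for
superquadratic growth in high dimensions. For the Laplacian, the quadratic case
was solved on $\R^d$ by Kanel' \cite{Kan}, under entropy conditions in
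\cite{CGV} and \cite{Sou}, and on smooth domains by Fellner, Morgan and Tang
\cite{FMT1}, \cite{FMT2}. Shorter proofs are due to Bouton, Desvillettes and
Dietert \cite{BDD1}, \cite{BDD2}. These works use regularity theory for the heat
equation with smooth data. In \cite{FMT1} all species have Neumann conditions or
all have Dirichlet conditions, and the authors point out that their proof does
not apply directly to mixed boundary conditions.
For discontinuous coefficients, which may differ from species to species,
\cite{FMTY} reaches the orders $r<1+2/d$. This excludes bimolecular reactions
in three dimensions.

Our result goes beyond these in three respects. First, the quadratic theory
holds for mixed boundary conditions and measurable coefficients. Lipschitz
charts are needed only around the Neumann parts, so the pure Dirichlet problem
is covered on every bounded domain. Secondly, the boundary conditions and the
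coefficients $\rho_i$ may depend on the species. It is known from \cite{MP} that
differing boundary conditions are a real obstacle. Thirdly, we need only
quadratic intermediate sums in the sense of Morgan \cite{Mor}. Morgan and Tang
\cite{MT} proved that these suffice for $d=2$, and for larger $d$ they required
the $d_i$ to be close to each other. To our knowledge the second and third
points are new for $d\ge3$ even for the Laplacian in a ball.
We do require that all species share the matrix $\mu$, and our $\varepsilon$ is
not explicit.

The guiding idea comes from Disser, ter Elst and Rehberg \cite{DER}. They obtain
H\"older estimates for linear parabolic problems on rough domains by measuring
smoothness in interpolation spaces between a Lebesgue space and the domain of
the elliptic operator. The geometry enters through kernel bounds, and maximal
parabolic regularity does the rest. We apply this to the scheme of Kanel', in
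which a H\"older estimate for a potential of the total mass is interpolated
against the growth of the reactions. The new step is the proof of that estimate.
If $S$ is the diffusion semigroup and $U$ the total mass density, then
$S_\sigma U(t)$ obeys a transport equation in the variables $\sigma$ and $t$.
Analyticity in $\sigma$ prevents it from concentrating at $\sigma=0$. No Harnack
inequality or lower kernel bound is used, and the argument also covers
fractional diffusion.

Section~\ref{s-pre} contains the setting and the linear theory. The H\"older
estimate is proved in Section~\ref{s-hoelder}, and it is applied to
\eqref{e-prob} in Section~\ref{s-global}.

\section{Preliminary results}\label{s-pre}

Let $X$ be a measure space of finite measure. We write $L^p=L^p(X)$, with norm
$\|\cdot\|_p$, and $(\cdot,\cdot)$ for the inner product in $L^2$. All data and
solutions are real. Fix $a\in(0,1]$. A \emph{weight} is a measurable function
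$\rho\colon X\to[1,1/a]$. The constants denoted by $c$ may change from line to
line.

\begin{definition}
An operator $B$ in $L^2$ is \emph{admissible} if it is associated with a densely
defined closed sectorial form with vertex $0$, and $e^{-tB}$ is positive and
contracts the norms of $L^1$ and $L^\infty$ for all $t>0$.
\end{definition}

Let $B$ be admissible and $\rho$ a weight. Then $B^*$ is admissible. The operator
$\rho^{-1}B$ is associated with the form of $B$ in $L^2(\rho\,dx)$, and it is
admissible in that space. Indeed, by \cite[Theorem~2.2]{Ouh} the invariance of
$\{y\ge0\}$ and $\{|y|\le1\}$ under a semigroup depends only on the form and on
the projections onto these sets. The projections are independent of $\rho$, and
the same argument applies to the adjoint. We write $S^{B,\rho}$ for the semigroup
generated by $-\rho^{-1}B$. For bounded $h$ and $y_0$, the \emph{solution} of
$\rho y'+By=h$ with $y(t_0)=y_0$ is
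\[
y(t)=S^{B,\rho}_{t-t_0}y_0+\int_{t_0}^tS^{B,\rho}_{t-s}\,\rho^{-1}h(s)\,ds .
\]
It is bounded on bounded intervals and continuous with values in $L^2$.

\begin{lemma}\label{l-MR}
Let $B$ be admissible, $\rho$ a weight and $p\in(1,\infty)$. There is a $c>0$
with the following property. Let $J=(t_0,t_1)$ have length at most $1$, let
$\lambda\ge0$ and $h\in L^\infty(J\times X)$. Then the solution of
$\rho(y'+\lambda y)+By=h$ with $y(t_0)=0$ belongs to
$W^{1,2}(J;L^2)\cap L^2(J;\dom(B))$, and
\[
\|y'\|_{L^p(J\times X)}+\|By\|_{L^p(J\times X)}+\lambda\|y\|_{L^p(J\times X)}
\le c\,\|h\|_{L^p(J\times X)} .
\]
If $h\ge0$, then $y\ge0$.
\end{lemma}
\begin{proof}
Lamberton \cite{Lam} proved that a bounded holomorphic semigroup on $L^2$ which
is contractive on $L^1$ and $L^\infty$ has maximal parabolic regularity in
$L^p(J;L^p)$ for all $p\in(1,\infty)$. Applied in $L^2(\rho\,dx)$, this is the
case $\lambda=0$. In general
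$y(t)=\int_{t_0}^te^{-\lambda(t-s)}S^{B,\rho}_{t-s}\rho^{-1}h(s)\,ds$.
This gives the positivity and the bound for $\lambda y$. Now apply the first case
to $h-\lambda\rho y$.
\end{proof}

By holomorphy, a solution with nonzero initial value has the same regularity on
compact subintervals of $(t_0,t_1]$. Our standing hypothesis is the following.

\begin{assu}\label{a-S}
The operator $A$ is admissible. There are $c_0\ge1$ and $\kappa>0$ such that
$S_t=e^{-tA}$ satisfies
\[
\|S_t\|_{\mathcal L(L^1,L^\infty)}\le c_0\,t^{-\kappa}
\quad\text{and}\quad
\|AS_t\|_{\mathcal L(L^\infty)}\le c_0\,t^{-1}
\qquad\text{for all }t\in(0,1].
\]
\end{assu}

The space of maximal regularity then embeds into bounded functions. We need
a version with a parameter of this part of the argument in \cite[Section~3]{DER}.

\begin{lemma}\label{l-emb}
Adopt Assumption~{\rm\ref{a-S}} and let $p\in(\kappa+1,\infty)$. There is a $c>0$
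such that
\[
\|y(t_1)\|_\infty\le c\,\Lambda^{(\kappa+1)/p}
\big(\|y\|_{L^p(J\times X)}+\Lambda^{-1}\|y'+Ay\|_{L^p(J\times X)}\big)
\]
for all $\Lambda>0$, all $J=(t_0,t_1)$ of length at most $1$ and all
$y\in W^{1,2}(J;L^2)\cap L^2(J;\dom(A))$ with $y(t_0)=0$.
\end{lemma}
\begin{proof}
We have $y(t_1)=\int_Je^{-\Lambda(t_1-s)}S_{t_1-s}(y'+Ay+\Lambda y)(s)\,ds$.
By interpolation $\|S_\sigma\|_{\mathcal L(L^p,L^\infty)}\le c\sigma^{-\kappa/p}$
for $\sigma\le1$. The norm of $\sigma\mapsto e^{-\Lambda\sigma}\sigma^{-\kappa/p}$
in $L^{p'}(0,\infty)$ equals $c\Lambda^{(\kappa+1)/p-1}$. The claim follows from
H\"older's inequality.
\end{proof}

We say that an admissible operator $B$ is \emph{dominated by $A$} if
$e^{-tB}y\le S_ty$ for all $t>0$ and $y\ge0$. The next lemma will remove the
differences between the boundary conditions. It is based on Kato's inequality
for positive semigroups, cf.\ \cite{Are}.

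\begin{lemma}\label{l-comp}
Let $B$ be dominated by $A$, let $\rho$ be a weight, and let $u$ be a solution of
$\rho u'+Bu=h$ on $[0,T]$. Let $v$ be the solution of
$\rho v'+Av=\one_{\{u>0\}}h$ with $v(0)=u(0)^+$. Then $u^+\le v$.
\end{lemma}
\begin{proof}
Let $y\in\dom(B)$ and $\eta>0$. Since $S_\eta y^+\ge e^{-\eta B}y^+\ge(e^{-\eta B}y)^+$,
\[
y^+-S_\eta y^+\le y^+-(e^{-\eta B}y)^+\le\one_{\{y>0\}}(y-e^{-\eta B}y).
\]
Pair this with $0\le\psi\in\dom(A^*)$, divide by $\eta$ and let $\eta\downarrow0$.
The result is $(y^+,A^*\psi)\le(\one_{\{y>0\}}By,\psi)$.

Fix $t\in(0,T]$ and $0\le\varphi\in L^2$, and put
$\psi(s)=S^{A^*,\rho}_{t-s}\varphi$. Then $\psi\ge0$ and $\rho\psi'=A^*\psi$.
For almost every $s\in(0,t)$ we obtain
\[
\frac d{ds}(\rho u^+,\psi)=(\one_{\{u>0\}}\rho u',\psi)+(u^+,A^*\psi)
\le(\one_{\{u>0\}}h,\psi)=\frac d{ds}(\rho v,\psi).
\]
Both pairings are continuous on $[0,t]$ and locally absolutely continuous on
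$(0,t)$. Hence $(\rho u^+(t),\varphi)\le(\rho v(t),\varphi)$.
\end{proof}

We turn to concrete operators. That Assumption~\ref{a-S} follows from upper
kernel bounds is known, cf.\ \cite{DR}. We include a short proof.

\begin{lemma}\label{l-kernel}
Let $X\subset\R^d$ be open and bounded, and let $A$ be admissible. Suppose that
there are $c,\gamma,\epsilon>0$ such that $S_t$ has a kernel with
\[
k_t(x,y)\le c\,t^{-d/\gamma}\big(1+t^{-1/\gamma}|x-y|\big)^{-d-\epsilon}
\qquad\text{for all }t\in(0,2].
\]
Then Assumption~{\rm\ref{a-S}} holds with $\kappa=d/\gamma$.
\end{lemma}
\begin{proof}
The first bound is clear. Choose an integer $n\ge2$ with $(d+\epsilon)(1-1/n)>d$.
Writing $A^nS_s=S_{s/3}(A^nS_{s/3})S_{s/3}$ and using holomorphy on $L^2$, we get
$\|A^nS_s\|_{\mathcal L(L^1,L^\infty)}\le cs^{-\kappa-n}$ for $s\le2$.

Fix $t\le1$ and tile $\R^d$ by cubes $C_j$, $j\in\mathbb Z^d$, of side
$t^{1/\gamma}$. Let $\varphi,\psi\in L^2$ be supported in $C_j$ and $C_l$,
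with $\|\varphi\|_1=\|\psi\|_1=1$. Put $\Phi(s)=(S_s\varphi,\psi)$ and
$\omega=(1+|j-l|)^{-d-\epsilon}$. On $[t,2t]$ we have $|\Phi|\le ct^{-\kappa}\omega$
and $|\Phi^{(n)}|\le ct^{-\kappa-n}$. By Taylor's formula,
\[
|\Phi'(t)|\le c\Big(\eta^{-1}\sup_{[t,2t]}|\Phi|+\eta^{n-1}\sup_{[t,2t]}|\Phi^{(n)}|\Big)
\qquad\text{for all }\eta\in(0,t].
\]
With $\eta=t\omega^{1/n}$ this gives $|(AS_t\varphi,\psi)|\le ct^{-\kappa-1}\omega^{1-1/n}$.
The right side is summable over $j$, and
$\|\one_{C_j}\varphi\|_1\le t^\kappa\|\varphi\|_\infty$ for every $\varphi\in L^\infty$.
The second bound follows.
\end{proof}

Let now $X=\Omega$ and $\mu$ be as in the introduction. For a closed set
$D\subset\partial\Omega$, let $W^{1,2}_D$ be the closure in $W^{1,2}(\Omega)$ of the
restrictions of those functions in $C_c^\infty(\R^d)$ which vanish near $D$. Put
$\gotl(y,z)=\int_\Omega\mu\nabla y\cdot\overline{\nabla z}$. The operator $A_D$
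associated with $\gotl$ on $W^{1,2}_D$ is admissible, see \cite[Section~2]{DER}.
Our only geometric hypothesis is \cite[Assumption~2.3]{DER}. It is void if
$D=\partial\Omega$.

\begin{assu}\label{a-geo}
Let $Z$ be the open unit ball of $\R^{d-1}$. Each point $x$ in the closure of
$\partial\Omega\setminus D$ has an open neighbourhood $O$ and a bi-Lipschitz map,
defined near $\overline O$, which sends $x$ to $0$ and carries $O$, $O\cap\Omega$
and $O\cap\partial\Omega$ onto $Z\times(-1,1)$, $Z\times(-1,0)$ and $Z\times\{0\}$,
respectively.
\end{assu}

\begin{prop}\label{p-concrete}
Adopt Assumption~{\rm\ref{a-geo}}, and let $D'$ be closed with
$D\subset D'\subset\partial\Omega$.
\begin{itemize}
\item[\rm(a)] The operator $A_D$ satisfies Assumption~{\rm\ref{a-S}} with $\kappa=d/2$.
\item[\rm(b)] The operator $A_{D'}$ is dominated by $A_D$.
\item[\rm(c)] If $0\le g\in W^{1,2}_\emptyset$ and $\gotl(g,\psi)=0$ for all
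$\psi\in W^{1,2}_{D'}$, then $S^{A_{D'},\rho}_tg\le g$ for all $t>0$ and all
weights $\rho$.
\end{itemize}
\end{prop}
\begin{proof}
By \cite[Theorem~3.1]{ER}, see also \cite[Theorem~2.9(c)]{DER}, there are $b,c>0$
such that the kernel of $e^{-tA_D}$ is at most $ct^{-d/2}e^{-b|x-y|^2/t}$ for
$t\le2$. So Lemma~\ref{l-kernel} gives (a).

Let $\lambda>0$, $0\le h\in L^2$ and $y=(\lambda\rho+A_{D'})^{-1}h$. Suppose that
$0\le z\in W^{1,2}_\emptyset$ satisfies
$\lambda(\rho z,\psi)+\gotl(z,\psi)=(h,\psi)$ for all $\psi\in W^{1,2}_{D'}$.
Take smooth real approximations $y_n$ and $z_n$ of $y$ and $z$, with $y_n=0$ near
$D'$. The Lipschitz functions $(y_n-z_n^+)^+$ vanish near $D'$ and converge to
$(y-z)^+$ in $W^{1,2}$. Hence $(y-z)^+\in W^{1,2}_{D'}$. Testing both equations
with this function gives $y\le z$.

For (b) take $\rho=1$ and $z=(\lambda+A_D)^{-1}h$. For (c) take $z=g$ and
$h=\lambda\rho g$. In both cases Euler's formula transfers the inequality from
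the resolvents to the semigroups.
\end{proof}

\begin{rem}\label{r-frac}
Let $s\in(0,1)$ and let $A$ be $(-\Delta)^s$ on a bounded open set, with zero
values prescribed on the complement. This operator is admissible, and its heat
kernel is at most the one on $\R^d$. By \cite{BG}, Lemma~\ref{l-kernel} applies
with $\gamma=\epsilon=2s$.
\end{rem}

\section{H\"older regularity for the potential of the total mass}\label{s-hoelder}

Adding the equations of a system cancels the reactions, up to a term of linear
growth. What remains is an equation $U'+AV=h$ in which the ratio $V/U$ is bounded
above and below, but has no known regularity. The result of this section is that
$U$ nevertheless gains a power over the scale-invariant bound.
Assumption~\ref{a-S} is in force throughout.

\begin{theorem}\label{t-hoelder}
There is an $\alpha\in(0,\frac12)$, depending only on $a$ and $c_0$, such that for
every $K\ge1$ there is a $c>0$ with the following property. Let $T\in(0,1]$, and
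let $U,V,h\in C([0,T];L^2)$ be bounded functions with
\[
0\le aU\le V\le U\quad\text{and}\quad0\le h\le K(1+U).
\]
Suppose that, for all $t\in[0,T]$ and $\psi\in\dom(A^*)$,
\begin{equation}\label{e-weak}
(U(t),\psi)+\int_0^t(V(s),A^*\psi)\,ds=(U(0),\psi)+\int_0^t(h(s),\psi)\,ds .
\end{equation}
Then, for all $t\in(0,T]$ and $\lambda\ge1$,
\begin{equation}\label{e-hoelder}
\|(\lambda+A)^{-1}U(t)\|_\infty\le c\,\lambda^{-\alpha}\,t^{-\kappa-1}\,(1+\|U(0)\|_1).
\end{equation}
\end{theorem}

Estimate \eqref{e-hoelder} says that the potential $(1+A)^{-1}U(t)$ is bounded in
the real interpolation space $(L^\infty,\dom(A_\infty))_{\alpha,\infty}$, where
$A_\infty$ is the part of $A$ in $L^\infty$. For the Laplacian on $\R^d$ this space
is $C^{2\alpha}$. Thus the theorem is a counterpart of the H\"older estimates in
\cite{Kan}, \cite{FMT1} and \cite{BDD1}.

Let $\mathcal P=\{\varphi\in L^2:\varphi\ge0,\ \|\varphi\|_1\le1\}$. For
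$0\le w\in L^\infty$ and $\tau>0$ put
\[
[w]_\tau=\Big\|\int_0^\tau S_\sigma w\,d\sigma\Big\|_\infty
=\sup_{\varphi\in\mathcal P}\int_0^\tau(S_\sigma w,\varphi)\,d\sigma .
\]
This is increasing in $\tau$, and $[w]_{n\tau}\le n[w]_\tau$ for all $n\in\mathbb N$.

\begin{lemma}\label{l-res}
If $0\le w\in L^\infty$ and $\tau\in(0,1]$, then
\[
\|(\tau^{-1}+A)^{-1}w\|_\infty\le2[w]_\tau
\quad\text{and}\quad
\|S_\tau w\|_\infty\le4c_0\tau^{-1}[w]_\tau .
\]
\end{lemma}
\begin{proof}
The function $z=(\tau^{-1}+A)^{-1}w$ satisfies
\[
0\le z=\int_0^\infty e^{-\sigma/\tau}S_\sigma w\,d\sigma
\le\sum_{k=0}^\infty e^{-k}S_{k\tau}\int_0^\tau S_\sigma w\,d\sigma .
\]
This gives the first bound. The second follows from $S_\tau w=(\tau^{-1}+A)S_\tau z$.
\end{proof}

The next lemma takes the place of a Harnack inequality.

\begin{lemma}\label{l-small}
There is an integer $N\ge2$, depending only on $a$ and $c_0$, with the following
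property. Let $0\le w\in L^\infty$, $\varphi\in\mathcal P$, $\delta\in(0,1]$ and
$H>0$ with $[w]_\delta\le H$. Then
\[
\int_{2\delta}^{3\delta}(S_\sigma w,\varphi)\,d\sigma\le\frac HN
\quad\text{implies}\quad
\int_{a\delta}^{2\delta}(S_\sigma w,\varphi)\,d\sigma\le\frac H8 .
\]
\end{lemma}
\begin{proof}
Put $\Phi(y)=\delta H^{-1}(S_{\delta y}w,\varphi)$ for $y\in[a,3]$. We factor
$S_{\delta y}=S_{\delta(y-a)}S_{a\delta/2}S_{a\delta/2}$ and use
$A^nS_t=(AS_{t/n})^n$, the inequality $n^n\le e^nn!$ and Lemma~\ref{l-res}.
This gives, for all $n\ge0$,
\begin{equation}\label{e-analytic}
|\Phi^{(n)}(y)|
\le\delta^{n+1}H^{-1}\|A^nS_{a\delta/2}\|_{\mathcal L(L^\infty)}\|S_{a\delta/2}w\|_\infty
\le\frac{8c_0}a\Big(\frac{2ec_0}a\Big)^nn! .
\end{equation}
Let $\mathcal K$ be the set of all smooth functions on $[a,3]$ whose derivatives
obey the final bound in \eqref{e-analytic}. It depends only on $a$ and $c_0$. It is
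compact in $C[a,3]$ by the Arzel\`a--Ascoli theorem, and its elements are real
analytic. Therefore $\int_2^3|\Phi|$ does not vanish on the compact set of those
$\Phi\in\mathcal K$ with $\int_a^2|\Phi|\ge\frac18$. Choose $N\ge2$ such that
$\int_2^3|\Phi|>1/N$ on this set.
\end{proof}

Let now $U$, $V$ and $h$ be as in Theorem~\ref{t-hoelder}. For fixed
$\varphi\in\mathcal P$ define
\[
P(\sigma,s)=(S_\sigma U(s),\varphi),\quad
Q(\sigma,s)=(S_\sigma V(s),\varphi),\quad
R(\sigma,s)=(S_\sigma h(s),\varphi).
\]
We take $\psi=S_\sigma^*\varphi$ in \eqref{e-weak}. It follows that $P$ is a bounded
$C^1$-function on $(0,\infty)\times[0,T]$, and that
\begin{equation}\label{e-transport}
\partial_sP=\partial_\sigma Q+R,\qquad0\le aP\le Q\le P,\qquad0\le R\le K(1+P).
\end{equation}
So $P$ is a density on the half-line which moves towards $\sigma=0$ with speed
between $a$ and $1$.

\begin{lemma}\label{l-transport}
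Let $0<\delta\le s\le T$ and $\tau>0$. Then
\begin{itemize}
\item[\rm(a)] $\displaystyle\int_0^\tau P(\sigma,s)\,d\sigma\le e^{K\delta}
\Big(\int_{a\delta}^{\tau+\delta}P(\sigma,s-\delta)\,d\sigma+K\delta(\tau+\delta)\Big)$,
\item[\rm(b)] $\displaystyle\int_{2\delta}^{3\delta}P(\sigma,s-\delta)\,d\sigma
\le\int_\delta^{3\delta}P(\sigma,s)\,d\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
For affine functions $0<\sigma_1<\sigma_2$ of $t\in[s-\delta,s]$ put
$I(t)=\int_{\sigma_1(t)}^{\sigma_2(t)}P(\sigma,t)\,d\sigma$. By \eqref{e-transport},
\[
I'(t)=(Q+\sigma_2'P)(\sigma_2(t),t)-(Q+\sigma_1'P)(\sigma_1(t),t)
+\int_{\sigma_1(t)}^{\sigma_2(t)}R(\sigma,t)\,d\sigma .
\]
For (a) take $\sigma_1=\eta+a(s-t)$ and $\sigma_2=\tau+s-t$, where $0<\eta<\tau$.
Both boundary contributions are nonpositive, so $I'\le K(I+\tau+\delta)$. Apply
Gronwall's lemma and let $\eta\downarrow0$.
For (b) take $\sigma_1=\delta+s-t$ and $\sigma_2=3\delta$. Then all three
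contributions are nonnegative, so $I$ is increasing.
\end{proof}

\begin{lemma}\label{l-step}
Put $\theta=3^{-N}$, with $N$ as in Lemma~{\rm\ref{l-small}}. Let $0<\tau\le s\le T$
with $4K\tau\le1$, and let $H=\tau+\sup_{s-\tau\le t\le s}[U(t)]_\tau$. Then
$[U(s)]_{\theta\tau}\le H/4$.
\end{lemma}
\begin{proof}
Fix $\varphi\in\mathcal P$. The $N$ intervals $(3^{-k}\tau,3^{1-k}\tau)$ with
$1\le k\le N$ are disjoint, and $\int_0^\tau P(\sigma,s)\,d\sigma\le H$. Hence
there is a $\delta\in[\theta\tau,\tau/3]$ with
$\int_\delta^{3\delta}P(\sigma,s)\,d\sigma\le H/N$. By Lemma~\ref{l-transport}(b),
\[
\int_{2\delta}^{3\delta}P(\sigma,s-\delta)\,d\sigma\le\frac HN .
\]
Since $[U(s-\delta)]_\delta\le H$, Lemma~\ref{l-small} gives
$\int_{a\delta}^{2\delta}P(\sigma,s-\delta)\,d\sigma\le H/8$. We now use
Lemma~\ref{l-transport}(a), with $\delta$ in place of $\tau$. As $K\delta\le\frac1{12}$
and $2K\delta^2\le\tau/18$, we obtain
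\[
\int_0^{\theta\tau}P(\sigma,s)\,d\sigma\le\int_0^\delta P(\sigma,s)\,d\sigma
\le e^{1/12}\Big(\frac H8+\frac H{18}\Big)\le\frac H4 .
\]
Take the supremum over $\varphi$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t-hoelder}}]
Define $\alpha$ by $\theta^\alpha=\frac12$. Since $\theta\le\frac19$, we have
$\alpha<\frac12$. Fix $t\in(0,T]$ and put
\[
\tau_j=\frac{\theta^jt}{4K},\qquad
H_j=\tau_j+\sup_{t-2\tau_j\le s\le t}[U(s)]_{\tau_j}\qquad(j\ge0).
\]
If $s\in[t-2\tau_{j+1},t]$, then $[s-\tau_j,s]\subset[t-2\tau_j,t]$. So
Lemma~\ref{l-step} gives $H_{j+1}\le\theta\tau_j+H_j/4\le H_j/2$.

To estimate $H_0$, let $s\in[t/2,t]$ and apply Lemma~\ref{l-transport}(a) with
$\delta=s$ and $\tau=\tau_0$. For $\sigma\ge as$ we have
$P(\sigma,0)\le c_0(at/2)^{-\kappa}\|U(0)\|_1$. Therefore
\[
H_0\le c\,t^{-\kappa}(1+\|U(0)\|_1).
\]
If $\tau_{j+1}<\tau\le\tau_j$, then
$[U(t)]_\tau\le2^{-j}H_0\le2(\tau/\tau_0)^\alpha H_0$.
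If $\tau_0<\tau\le1$, then $[U(t)]_\tau\le2(\tau/\tau_0)H_0$.
In both cases $[U(t)]_\tau\le2\tau^\alpha\tau_0^{-1}H_0$. Now \eqref{e-hoelder}
follows from Lemma~\ref{l-res} with $\tau=1/\lambda$.
\end{proof}

\section{Global solutions for reaction-diffusion systems}\label{s-global}

Without the factor $\lambda^{-\alpha}$, estimate \eqref{e-hoelder} would be
invariant under the scaling of a quadratic system. The gain therefore makes
quadratic reactions subcritical, with some room to spare. We first fix the class
of reactions. For $\xi\in[0,\infty)^m$ write $|\xi|=\sum_i\xi_i$.

\begin{assu}\label{a-f}
The functions $f_i\colon(0,\infty)\times X\times[0,\infty)^m\to\R$ are measurable
in $(t,x)$ and Lipschitz on bounded sets of $\xi$, uniformly in $(t,x)$. There are
$K,r\ge1$, $\ell\ge2$ and numbers $b_{ij}\ge0$ with $b_{ii}=1$ such that, for all
$i$ and all $(t,x,\xi)$,
\begin{itemize}
\item[(a)] $f_i(t,x,\xi)\ge0$ if $\xi_i=0$,
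\item[(b)] $\sum_{j=1}^mf_j(t,x,\xi)\le K(1+|\xi|)$,
\item[(c)] $\sum_{j=1}^ib_{ij}f_j(t,x,\xi)\le K(1+|\xi|)^r$,
\item[(d)] $|f_i(t,x,\xi)|\le K(1+|\xi|)^\ell$.
\end{itemize}
\end{assu}

Condition (c) is the intermediate sum condition of order $r$. It holds with $r=2$
and $b_{ij}=0$ for $j<i$ if the $f_i$ grow at most quadratically. For a species with
nonzero Dirichlet data we also require
\begin{equation}\label{e-lower}
f_i(t,x,\xi)\ge-K(1+\xi_i)(1+|\xi|).
\end{equation}
For quadratic polynomials with bounded coefficients this follows from (a). Some
restriction of this kind is necessary, in view of the example of Bebernes and
Lacey discussed in \cite{MP}.

We write the system in the form
\begin{equation}\label{e-sys}
\rho_iu_i'+A_i(u_i-g_i)=f_i(t,x,u),\qquad u_i(0)=u_{0,i}.
\end{equation}
A solution on $[0,T)$ is a nonnegative $u\in C([0,T);L^2)^m$, bounded on compact
time intervals, such that each $y=u_i-g_i$ solves $\rho_iy'+A_iy=f_i(t,x,u)$ in the
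sense of Section~\ref{s-pre}, with the given initial value.

\begin{theorem}\label{t-main}
Adopt Assumption~{\rm\ref{a-S}}, and let $\alpha$ be as in
Theorem~{\rm\ref{t-hoelder}}. Adopt Assumption~{\rm\ref{a-f}} with
\begin{equation}\label{e-r}
r<2+\frac\alpha{1-\alpha}.
\end{equation}
For each $i$ let $\rho_i$ be a weight, let $A_i$ be admissible and dominated by $A$,
and let $0\le g_i\in L^\infty$ satisfy $S^{A_i,\rho_i}_tg_i\le g_i$ for all $t>0$.
Suppose that \eqref{e-lower} holds whenever $g_i\ne0$.

Then for every nonnegative $u_0\in(L^\infty)^m$ the system \eqref{e-sys} has a
unique solution on $[0,\infty)$. There are $c,n>0$, independent of $u_0$, such that
\begin{equation}\label{e-smooth}
\|u(t+\tau)\|_\infty\le c\,\tau^{-n}\,(1+\|u(t)\|_1)^n
\qquad\text{for all }t\ge0\text{ and }\tau\in(0,1].
\end{equation}
If all $g_i$ vanish and $\sum_if_i\le0$, then $\sup_{t\ge0}\|u(t)\|_\infty<\infty$.
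\end{theorem}

For the problem of the introduction this yields the following. The Dirichlet data
are given through their harmonic extensions, so all nonnegative constants are
allowed.

\begin{cor}\label{c-main}
Let $\Omega$, $\mu$, $d_i$, $\rho_i$ and $D_i$ be as in \eqref{e-prob}, and suppose
that $D=\bigcap_iD_i$ satisfies Assumption~{\rm\ref{a-geo}}. There is an
$\varepsilon>0$, depending only on $\Omega$, $D$, $\mu$ and the upper and lower bounds
of the functions $\rho_i/d_i$, such that the following holds.

Adopt Assumption~{\rm\ref{a-f}} with $r\le2+\varepsilon$. Let
$0\le g_i\in W^{1,2}_\emptyset\cap L^\infty$ satisfy $\gotl(g_i,\psi)=0$ for all
$\psi\in W^{1,2}_{D_i}$, and suppose \eqref{e-lower} whenever $g_i\ne0$. Then for all
bounded nonnegative initial data, \eqref{e-prob} has a unique global nonnegative
solution which is bounded on bounded time intervals. If all $g_i$ vanish and
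$\sum_if_i\le0$, then it is bounded on $(0,\infty)\times\Omega$.
\end{cor}

The proof is based on an a priori estimate for systems in which all species have
the same operator $A$. It uses the additional species of \cite{FMT1} and the duality
method of \cite{HMP} and \cite{Mor}.

\begin{prop}\label{p-apriori}
Adopt Assumption~{\rm\ref{a-S}}. Let $\rho_1,\dots,\rho_m$ be weights, let $K,r,\ell$
and $b_{ij}$ be constants as in Assumption~{\rm\ref{a-f}}, and suppose \eqref{e-r}.
Then there are $c,n>0$ with the following property. Let $T\in(0,1]$, and let
$v_i\ge0$ be solutions of $\rho_iv_i'+Av_i=h_i$ on $[0,T]$, with $h_i$ and $v_i(0)$
bounded. Put $w=1+\sum_iv_i$ and $E=1+\sum_i\|v_i(0)\|_1$. Suppose that, for all $i$,
\begin{equation}\label{e-h}
\sum_{j=1}^mh_j\le Kw,\qquad\sum_{j=1}^ib_{ij}h_j\le Kw^r,\qquad|h_i|\le Kw^\ell .
\end{equation}
Then $\|w(t)\|_\infty\le c\,t^{-n}E^n$ for all $t\in(0,T]$.
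\end{prop}
\begin{proof}
By \eqref{e-r} we can fix $p>\kappa+1$ so large that
\[
\beta:=\frac{r(1-\alpha)}{2-\alpha}+\frac{\ell(\kappa+1)}p<1 .
\]

\noindent{\em Step 1. The total mass.}
Let $v_0$ be the solution of $v_0'+Av_0=Kw-\sum_jh_j$ with $v_0(0)=0$. Then $v_0\ge0$.
The functions
\[
U=v_0+\sum_{i=1}^m\rho_iv_i,\qquad V=v_0+\sum_{i=1}^mv_i,\qquad h=Kw
\]
satisfy the hypotheses of Theorem~\ref{t-hoelder}. Fix $t\in(0,T]$ and put
$J=(t/2,t)$. For $s\in J$ and $\lambda\ge1$ we obtain
\begin{equation}\label{e-pot}
\|(\lambda+A)^{-1}U(s)\|_\infty\le c\,\lambda^{-\alpha}t^{-\kappa-1}E .
\end{equation}

\noindent{\em Step 2. An estimate in $L^p$.}
Put $M=\sup_{t/2\le s\le t}\|w(s)\|_\infty$, so that $M\ge1$. Let $\zeta(s)=2s/t-1$
and $y_j=\zeta v_j$. Then
\begin{equation}\label{e-y}
\rho_jy_j'+Ay_j=\zeta h_j+\rho_j\zeta'v_j\quad\text{on }J,\qquad y_j(t/2)=0 .
\end{equation}
In this step and the next, norms with index $p$ or $p'$ and double integrals are
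taken over $J\times X$. Let $\lambda\ge1/t$, fix $i$, and let $\chi\ge0$ be bounded
with $\|\chi\|_{p'}\le1$. By Lemma~\ref{l-MR} for $A^*$, with time reversed, the
solution of
\[
\rho_i(-\psi'+\lambda\psi)+A^*\psi=\chi,\qquad\psi(t)=0,
\]
is nonnegative and satisfies
$\|\psi'\|_{p'}+\|A^*\psi\|_{p'}+\lambda\|\psi\|_{p'}\le c$.
Testing \eqref{e-y} with $\psi$ gives
\[
\iint y_j\chi=\iint\big(\zeta h_j+\rho_j\zeta'v_j+\lambda\rho_iy_j\big)\psi
+\iint(\rho_j-\rho_i)\,y_j\psi' .
\]
The last term vanishes for $j=i$, and
$\rho_j\zeta'v_j+\lambda\rho_iy_j\le3a^{-1}\lambda U$. We multiply by $b_{ij}$, sum
over $j\le i$ and use \eqref{e-h}. Since all $y_j$ are nonnegative,
\[
\iint y_i\chi\le KM^r\iint\psi+c\lambda\iint U\psi+c\sum_{j<i}\|y_j\|_p .
\]
Here $\iint\psi\le c/\lambda$, because $X$ has finite measure. By \eqref{e-pot},
\[
\iint U\psi=\iint\big((\lambda+A)^{-1}U\big)\,(\lambda+A^*)\psi
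\le c\,\lambda^{-\alpha}t^{-\kappa-1}E .
\]
Taking the supremum over $\chi$ and using induction on $i$, we arrive at
\begin{equation}\label{e-Lp}
\|y_i\|_p\le c\,\big(\lambda^{-1}M^r+\lambda^{1-\alpha}t^{-\kappa-1}E\big).
\end{equation}

\noindent{\em Step 3. Interpolation.}
We claim that
\begin{equation}\label{e-absorb}
\|w(t)\|_\infty\le c\,t^{-\kappa-2}E\,M^\beta .
\end{equation}
This is clear if $M\le t^{-2}$. Otherwise $\lambda=M^{r/(2-\alpha)}$ satisfies
$\lambda\ge M^{1/2}\ge1/t$, and \eqref{e-Lp} becomes
\[
\|y_i\|_p\le c\,t^{-\kappa-1}E\,M^{r(1-\alpha)/(2-\alpha)} .
\]
The right side of the equation in \eqref{e-y} is bounded in modulus by
$c(M^\ell+M/t)\le cM^\ell$. So $\|y_i'+Ay_i\|_p\le cM^\ell$ by Lemma~\ref{l-MR}.
Lemma~\ref{l-emb} with $\Lambda=M^\ell$ now gives
\[
\|v_i(t)\|_\infty=\|y_i(t)\|_\infty\le c\,M^{\ell(\kappa+1)/p}\,(\|y_i\|_p+1),
\]
and \eqref{e-absorb} follows.

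\noindent{\em Step 4. Absorption.}
Put $n=(\kappa+2)/(1-\beta)$ and $Y=\sup_{0<t\le T}t^n\|w(t)\|_\infty$. This
supremum is finite, since $w$ is bounded. In \eqref{e-absorb} we have
$M\le2^nt^{-n}Y$. Hence $Y\le cEY^\beta$, and so $Y\le cE^{1/(1-\beta)}\le cE^n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t-main}}]
We begin with local existence. Let
$R_0=1+\max_i(\|g_i\|_\infty+\|u_{0,i}\|_\infty)$, and let $L$ be a Lipschitz constant
of the $f_i$ on $[0,R_0]^m$. By Assumption~\ref{a-f}(a) we have
$\rho_i^{-1}f_i+L\xi_i\ge0$ on this set. With
$S^{(i)}_t=e^{-Lt}S^{A_i,\rho_i}_t$, the system is equivalent to
\[
u_i(t)=\Gamma_i(t)+S^{(i)}_tu_{0,i}
+\int_0^tS^{(i)}_{t-s}\big(\rho_i^{-1}f_i(s,\cdot,u(s))+Lu_i(s)\big)\,ds,
\]
where $\Gamma_i(t)=g_i-S^{(i)}_tg_i-L\int_0^tS^{(i)}_sg_i\,ds$. The hypothesis on
$g_i$ implies $0\le\Gamma_i\le g_i$. Hence, for some $\delta>0$ depending on $u_0$
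only through $R_0$, the right side is a strict contraction on the closed subset
$\{0\le u_i\le R_0\}$ of $C([0,\delta];L^2)^m$. Uniqueness follows from Gronwall's
lemma. So there is a maximal solution on an interval $[0,T_*)$, and
$\|u(t)\|_\infty\to\infty$ as $t\uparrow T_*$ if $T_*<\infty$.

Let $t\ge0$ and $T\in(0,1]$ with $t+T<T_*$. We shift time so that $t$ becomes $0$.
Put $h_i=\one_{\{u_i>g_i\}}f_i(\cdot,\cdot,u)$, and let $v_i$ be the solution of
\[
\rho_iv_i'+Av_i=h_i,\qquad v_i(0)=(u_i(0)-g_i)^+ .
\]
By Lemma~\ref{l-comp} we have $v_i\ge(u_i-g_i)^+$. Thus $v_i\ge0$, and
$1+|u|\le cw$ with $w=1+\sum_iv_i$. Moreover,
$h_i-f_i=-\one_{\{u_i\le g_i\}}f_i$. If $g_i=0$, this is nonpositive by
Assumption~\ref{a-f}(a). If $g_i\ne0$, it is at most
$K(1+\|g_i\|_\infty)(1+|u|)$ by \eqref{e-lower}. In either case
\[
h_i\le f_i+cw\quad\text{and}\quad|h_i|\le|f_i| .
\]
Since $b_{ij}\ge0$ and $r\ge1$, the conditions \eqref{e-h} hold with a larger $K$,
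which is independent of $u_0$, $t$ and $T$. Proposition~\ref{p-apriori} therefore
gives \eqref{e-smooth} whenever $t+\tau<T_*$. This excludes $T_*<\infty$.

Finally suppose that all $g_i$ vanish and $\sum_if_i\le0$. If $0\le y\in\dom(A_i)$,
then $\int_XA_iy\ge0$, because $e^{-tA_i}$ is positive and contractive on $L^1$.
Consequently $\frac d{dt}\sum_i\int_X\rho_iu_i\le0$ almost everywhere. So
$\|u(t)\|_1$ is bounded, and \eqref{e-smooth} with $\tau=1$ gives the uniform bound.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{c-main}}]
Replacing $u_i$, $g_i$ and $\rho_i$ by $d_iu_i$, $d_ig_i$ and $\rho_i/d_i$, we may
assume that all $d_i$ equal $1$. After a rescaling of time, $1\le\rho_i\le1/a$ for a
suitable $a$. These changes preserve Assumption~\ref{a-f} and \eqref{e-lower}, with
the same $r$. By Proposition~\ref{p-concrete}, Theorem~\ref{t-main} applies with
$A=A_D$ and $A_i=A_{D_i}$. We may take $\varepsilon=\alpha$.
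\end{proof}

\begin{rem}
Multiplying the equations by positive constants shows that the sum in
Assumption~\ref{a-f}(b) may be replaced by any combination with positive
coefficients. For example, Corollary~\ref{c-main} applies with $g_i=0$ to
\[
f=(kF,\,lF,\,-F,\,-F),\qquad F=\xi_3\xi_4-\xi_1^k\xi_2^l,
\]
for all $k,l\in\mathbb N$. Indeed, $2f_1+2f_2+(k+l)(f_3+f_4)=0$, the functions $f_1$
and $f_2$ have quadratic upper bounds, and $f_1/k+f_3=f_1/k+f_4=0$. For $k=l=1$,
nonzero Dirichlet data are allowed as well.
\end{rem}

\begin{rem}
By Remark~\ref{r-frac}, Theorem~\ref{t-main} also gives global solutions when
$-\operatorname{div}\mu\nabla$ is replaced by a fractional Laplacian, of the same
order for all species, on an arbitrary bounded open set.
\end{rem}

\begin{rem}
In Corollary~\ref{c-main}, suppose that $D_i$ also satisfies the outer volume
condition and the condition at the interface with the Neumann part from
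\cite[Assumptions~2.4 and 2.5]{DER}. Let $y=\zeta(u_i-g_i)$, where $\zeta$ is a
smooth function of time with $\zeta(0)=0$. By Lemma~\ref{l-MR} we have
$y'+A_{D_i}y\in L^p((0,T);L^p)$ for all finite $p$ and $T$. Hence
\cite[Theorem~3.1]{DER} shows that $u_i-g_i$ is H\"older continuous on
$(\tau,T)\times\Omega$ whenever $0<\tau<T<\infty$.
\end{rem}

\end{document}
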